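# Lines on a cubic, a symmetric square, and a trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemboi and Segal proved Galkin's conjecture that, for a smooth cubic fourfold, the derived category of the Fano variety of lines is the symmetric square of the Kuznetsov component. We give a short proof.

The main step is to show that a certain involution has no invariants. It acts on a space of dimension 32, and its trace is −32.

## 1. Introduction

Fix a smooth complex cubic fourfold $Y\subset\mathbb P^5$. Its lines are parametrised by a smooth connected projective fourfold $F$ [BD]. Its derived category contains the Kuznetsov component
$$\mathcal A=\langle\mathcal O,\mathcal O(1),\mathcal O(2)\rangle^\perp\subset D^b(Y),$$
which resembles the derived category of a K3 surface.

Write $\mathcal A\boxtimes\mathcal A\subset D^b(Y\times Y)$ for the thick subcategory generated by external products of objects of $\mathcal A$, and $\sigma$ for the involution exchanging the factors. The symmetric square $\operatorname{Sym}^2\mathcal A\subset D^b_{\mathbb Z_2}(Y\times Y)$ consists of the $\sigma$-equivariant objects whose underlying complex lies in $\mathcal A\boxtimes\mathcal A$.

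**Theorem A.** *For every smooth cubic fourfold, $D^b(F)\cong\operatorname{Sym}^2\mathcal A$.*

Galkin conjectured this [Ga], and Bottini and Huybrechts established special cases [BH]. Kemboi and Segal proved it in general [KS], using matrix factorizations and a derived equivalence for a 12-dimensional flop. Bati, Luo and Thomas [BLT] then found a shorter proof, by writing down the images of the skyscraper sheaves and applying the Bondal–Orlov criterion.

We use the construction of [BLT], in a different normalisation. A line $\ell$ determines an object $P_\ell\in\mathcal A$, the diagonal determines an object $S\in\operatorname{Sym}^2\mathcal A$, and the point $\ell\in F$ is sent to
$$Q_\ell=\operatorname{Cone}\big(P_\ell\boxtimes P_\ell\to S\big).$$
Throughout, Hom and Ext are *non-equivariant*, so the morphisms in $\operatorname{Sym}^2\mathcal A$ are their $\sigma$-invariants.

**Theorem B.**

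1. *$\operatorname{Hom}(Q_\ell,Q_\ell)=\mathbb C$, and $\operatorname{Ext}^i(Q_\ell,Q_\ell)=0$ for $i\notin[0,4]$.*
2. *For $\ell\neq m$, the space $\operatorname{Ext}^\bullet(Q_\ell,Q_m)$ is concentrated in degree 2 and has dimension 32. The involution $\sigma$ acts on it by $-1$.*

Section 2 deduces Theorem A from Theorem B. The outline of that deduction, and part (1), follow [BLT].

The simplification is in the orthogonality statement (2), which takes up most of their proof. They determine the action of $\sigma$ on $HH^2(\mathcal A)$ through the HKR isomorphism, and on $\operatorname{Ext}^\bullet(P_\ell,P_\ell)$ through Koszul complexes. They also use Hochschild Chern characters to show that $HH^2(\mathcal A)\to\operatorname{Ext}^2(P_\ell,P_\ell)$ is onto.

We need none of these three arguments. If one forgets $\sigma$, Serre duality already forces the Ext groups into a single degree. After that only the trace of $\sigma$ matters, and this is a Chern character calculation. The model is Mukai's proof of orthogonality for two-dimensional moduli spaces of sheaves on a K3 surface [Mu]. We also do without the rotation functor of $\mathcal A$, the stability of the $P_\ell$, and the description of $F$ as their moduli space. The flop of [KS] plays no role.

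## 2. From Theorem B to Theorem A

We use two standard properties of $\mathcal A$, for which see [Ku2, §§4–5] and [HR].

- Its Serre functor is $[2]$, as a Fourier–Mukai functor.
- Its Hochschild cohomology is $HH^\bullet(\mathcal A)=\mathbb C\oplus\mathbb C^{22}[-2]\oplus\mathbb C[-4]$.

Serre duality for $\mathcal A\boxtimes\mathcal A$ is the tensor square of Serre duality for $\mathcal A$. It commutes with $\sigma$, since the swap acts trivially on $\mathbb C[2]\otimes\mathbb C[2]$. So for $K,K'\in\operatorname{Sym}^2\mathcal A$ there is a $\sigma$-equivariant isomorphism
$$\operatorname{Ext}^i(K,K')\cong\operatorname{Ext}^{4-i}(K',K)^\vee.\tag{2.1}$$

As $\omega_Y=\mathcal O(-3)$, we have a semiorthogonal decomposition
$$D^b(Y)=\langle\mathcal O(-3),\mathcal O(-2),\mathcal O(-1),\mathcal A\rangle.\tag{2.2}$$
Let $\pi:D^b(Y)\to\mathcal A$ be the right adjoint of the inclusion, so $\pi$ kills these three line bundles. It is a Fourier–Mukai functor, and $\pi\boxtimes\pi$ is right adjoint to the inclusion of $\mathcal A\boxtimes\mathcal A$ [Ku1]. Since its kernel is symmetric, $\pi\boxtimes\pi$ also acts on equivariant objects.

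Let $I_\ell$ be the ideal sheaf of $\ell$, let $\Delta$ be the diagonal embedding of $Y$, and let $\operatorname{sgn}$ be the sign character of $\mathbb Z_2$. Put
$$P_\ell=\pi I_\ell,\qquad M_\ell=P_\ell\boxtimes P_\ell,\qquad \Theta=\Delta_*\mathcal O_Y(-1)[1]\otimes\operatorname{sgn},\qquad S=(\pi\boxtimes\pi)\Theta.$$
In Sections 3.2 and 3.3 we check that
$$\operatorname{Ext}^\bullet(M_\ell,S)=\mathbb C\oplus\mathbb C^4[-1]\oplus\mathbb C[-2]\tag{2.3}$$
and that the generator $e_\ell$ in degree zero is $\sigma$-invariant. We define $Q_\ell\in\operatorname{Sym}^2\mathcal A$ by the triangle
$$M_\ell\xrightarrow{\ e_\ell\ }S\longrightarrow Q_\ell.\tag{2.4}$$

These cones form a family. Apply $\pi$ fibrewise to the ideal sheaf of the universal line and take the external square over $F$. This gives an equivariant object $\mathcal M$ on $F\times Y\times Y$ with fibres $M_\ell$. By (2.3), the pushforward of $R\mathcal Hom(\mathcal M,\mathcal O_F\boxtimes S)$ to $F$ has locally free cohomology sheaves. The lowest is a line bundle $\mathcal L$ in degree zero, with trivial $\sigma$-action. Adjunction gives an equivariant map $\mathcal L\otimes\mathcal M\to\mathcal O_F\boxtimes S$ restricting to $e_\ell$ over each $\ell$. Its cone lies in $D^b(F)\boxtimes\mathcal A\boxtimes\mathcal A$, so it is the kernel of a Fourier–Mukai functor
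$$\Phi:D^b(F)\to\operatorname{Sym}^2\mathcal A,\qquad\Phi(\mathcal O_{[\ell]})=Q_\ell.$$

*Proof of Theorem A.* The Bondal–Orlov criterion says that a Fourier–Mukai functor $\Phi$ on a smooth projective variety $F$ is fully faithful if:

- each $\Phi\mathcal O_x$ has endomorphism ring $\mathbb C$, and
- all morphisms $\Phi\mathcal O_x\to\Phi\mathcal O_y[i]$ vanish unless $x=y$ and $0\le i\le\dim F$.

See [BO], and [LP, Thm. 1.1] for a version allowing our equivariant target. Taking invariants in Theorem B gives both conditions, so $\Phi$ is fully faithful.

For essential surjectivity we use Bridgeland's argument [Br]. Let $\mathcal C$ be the image of $\Phi$. Since $\Phi$ has a right adjoint, (2.1) gives an orthogonal decomposition
$$\operatorname{Sym}^2\mathcal A=\mathcal C\oplus\mathcal C^\perp.$$
Skyscraper sheaves span $D^b(F)$, so $\mathcal C^\perp$ is the orthogonal of the objects $Q_m$. Each $Q_m\otimes\operatorname{sgn}$ is indecomposable, and by Theorem B(2) it is not in $\mathcal C^\perp$. Hence it lies in $\mathcal C$, and it follows that $\mathcal C^\perp$ is preserved by $\otimes\operatorname{sgn}$.

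Therefore $\mathcal C$ and $\mathcal C^\perp$ remain orthogonal when we forget the equivariant structures. Every $G\in\mathcal A\boxtimes\mathcal A$ is a summand of the equivariant object $G\oplus\sigma^*G$. So the summands of objects of $\mathcal C$ and of $\mathcal C^\perp$ give an orthogonal decomposition of $\mathcal A\boxtimes\mathcal A$. By the Künneth formula $HH^0(\mathcal A\boxtimes\mathcal A)=\mathbb C$, which has no non-trivial idempotents. Thus $\mathcal C^\perp=0$. ∎

## 3. Supporting calculations

### 3.1. Lines

Consider the duality
$$\mathbb D=R\mathcal Hom\big(-,\mathcal O(-1)[1]\big).$$
Up to shift it exchanges $\mathcal O,\mathcal O(1),\mathcal O(2)$ with the line bundles in (2.2), so it preserves $\mathcal A$. The objects $P_\ell$ are well known [KM, MS], and the facts we need about them have quick direct proofs.

**Lemma 3.1.** *We have $\mathbb DP_\ell\cong P_\ell$, and*
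$$\operatorname{Ext}^\bullet(P_\ell,P_m)=\begin{cases}\mathbb C\oplus\mathbb C^4[-1]\oplus\mathbb C[-2]&\ell=m,\\ \mathbb C^2[-1]&\ell\ne m.\end{cases}$$

*Proof.* The sheaves $I_\ell$ and $I_\ell(-1)$ have no cohomology, and $H^\bullet(I_\ell(-2))=\mathbb C[-2]$. By Serre duality, the only Ext from $I_\ell$ to a line bundle in (2.2) is $\operatorname{Ext}^2(I_\ell,\mathcal O(-1))=\mathbb C$. So $P_\ell$ is the non-split extension
$$\mathcal O(-1)[1]\to P_\ell\to I_\ell.\tag{3.2}$$

Dualising gives a triangle $\mathbb DP_\ell\to\mathcal O\to\mathbb D(I_\ell)[1]$ whose second map is non-zero. The normal bundle of $\ell$ has degree 1, so $\mathbb D(I_\ell)[1]$ has cohomology sheaves $\mathcal O(-1)$ in degree $-2$ and $\mathcal O_\ell$ in degree $0$. Since $H^\bullet(\mathcal O(-1))=0$, the induced map $\mathcal O\to\mathcal O_\ell$ is non-zero. Hence $\mathbb DP_\ell$ has cohomology sheaves $\mathcal O(-1)$ in degree $-1$ and $I_\ell$ in degree $0$. As it lies in $\mathcal A$, we get $\mathbb DP_\ell\cong\pi\mathbb DP_\ell\cong\pi I_\ell=P_\ell$.

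By adjunction $R\operatorname{Hom}(P_\ell,P_m)=R\operatorname{Hom}(P_\ell,I_m)$, so (3.2) gives a triangle
$$R\operatorname{Hom}(I_\ell,I_m)\to R\operatorname{Hom}(P_\ell,P_m)\to R\Gamma(I_m(1))[-1]=\mathbb C^4[-1].$$
Thus there are no negative Exts, and $\operatorname{Hom}(P_\ell,P_m)=\operatorname{Hom}(I_\ell,I_m)$ is $\mathbb C$ if $\ell=m$ and zero otherwise. Serre duality in $\mathcal A$ determines the degrees $\ge2$. Finally $\chi(\mathcal O,I_m)=0$, and $\chi(\mathcal O_\ell,\mathcal O_m)=0$ by Riemann–Roch, so $\chi(I_\ell,I_m)=-\chi(\mathcal O_\ell,\mathcal O)=2$. Hence $\chi(P_\ell,P_m)=-2$, which determines degree 1. ∎

### 3.2. The diagonal

For $A,B\in\mathcal A$, adjunction gives an isomorphism of bimodules
$$R\operatorname{Hom}(A\boxtimes B,S)\cong R\operatorname{Hom}\big(A\otimes B,\mathcal O(-1)[1]\big)\cong R\operatorname{Hom}(A,\mathbb DB).\tag{3.3}$$
So if we use $\mathbb D$ to identify the second copy of $\mathcal A$ with $\mathcal A^{op}$, then $S$ represents the diagonal bimodule. By the definition of Hochschild cohomology,
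$$\operatorname{Ext}^\bullet(S,S)=HH^\bullet(\mathcal A)=\mathbb C\oplus\mathbb C^{22}[-2]\oplus\mathbb C[-4].\tag{3.4}$$

Setting $A=B=P_\ell$ and using Lemma 3.1 proves (2.3), with $e_\ell$ corresponding to an isomorphism $\phi:P_\ell\to\mathbb DP_\ell$. By naturality, $e_\ell\circ(a\boxtimes b)$ corresponds to $\pm\,\mathbb Db\circ\phi\circ a$. So up to signs, the map $\operatorname{Ext}^\bullet(M_m,M_\ell)\to\operatorname{Ext}^\bullet(M_m,S)$ induced by $e_\ell$ is identified with the composition map
$$\operatorname{Ext}^\bullet(P_m,P_\ell)\otimes\operatorname{Ext}^\bullet(P_\ell,P_m)\to\operatorname{Ext}^\bullet(P_m,P_m).\tag{3.5}$$

### 3.3. Traces

For equivariant objects $K,K'$ on $Y\times Y$, put
$$\operatorname{tr}(K,K')=\sum_i(-1)^i\operatorname{tr}\big(\sigma\mid\operatorname{Ext}^i(K,K')\big).$$
The derived restriction $\Delta^*K$ splits into $\sigma$-eigenspaces $K^+\oplus K^-$, and we write $\operatorname{ch}_\sigma K=\operatorname{ch}K^+-\operatorname{ch}K^-\in H^\bullet(Y,\mathbb Q)$. The holomorphic Lefschetz formula [AS, §4] states that
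$$\operatorname{tr}(K,K')=\int_Y\frac{\operatorname{ch}_\sigma(K^\vee)\,\operatorname{ch}_\sigma(K')\,\operatorname{td}Y}{\sum_i\operatorname{ch}\Omega^i_Y}.$$
We use only the fact that this is a linear function of $\operatorname{ch}_\sigma K'$.

**Lemma 3.6.** *For every $K\in\operatorname{Sym}^2\mathcal A$ we have $\operatorname{tr}(K,S)=-3\operatorname{tr}(K,M_\ell)$.*

*Proof.* Let $h$ be the hyperplane class. The cohomology sheaf of $\Delta^*\Delta_*\mathcal O$ in degree $-i$ is $\Omega_Y^i$, and $\sigma$ acts on it by $(-1)^i$. The shift and the sign in $\Theta$ cancel in $\operatorname{ch}_\sigma$. Since $[\Omega_Y]=6[\mathcal O(-1)]-[\mathcal O]-[\mathcal O(-3)]$, we get
$$\operatorname{ch}_\sigma\Theta=e^{-h}\sum_i\operatorname{ch}\Omega_Y^i=\frac{e^{-h}(1+e^{-h})^6}{2(1+e^{-3h})}.$$

For a bundle $E$ with Chern roots $x_j$ we have $\operatorname{ch}\operatorname{Sym}^2E-\operatorname{ch}\Lambda^2E=\sum e^{2x_j}$, that is, $\operatorname{ch}_\sigma(E\boxtimes E)=\sum_k2^k\operatorname{ch}_kE$. The same holds for a complex of bundles, because $\sigma$ permutes the mixed terms and acts on $E^i\otimes E^i$ with the Koszul sign $(-1)^i$. By Riemann–Roch $\operatorname{ch}\mathcal O_\ell=\frac13h^3-\frac16h^4$, so (3.2) gives
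$$\operatorname{ch}_\sigma M_\ell=1-e^{-2h}-\tfrac83h^3+\tfrac83h^4.$$

Now multiply both classes by $e^{4h}$ and expand, using $h^5=0$:
$$\begin{aligned}
e^{4h}\operatorname{ch}_\sigma\Theta&=16\cosh^6(\tfrac h2)\,\big(1+\tanh\tfrac{3h}2\big)\\
&=(16+12h^2+4h^4)\big(1+\tfrac32h-\tfrac98h^3\big)=16+24h+12h^2+4h^4,\\
3e^{4h}\operatorname{ch}_\sigma M_\ell&=6h+18h^2+20h^3+6h^4.
\end{aligned}$$
The sum is $16+30h+30h^2+20h^3+10h^4=15e^{2h}+1$. In other words,
$$\operatorname{ch}_\sigma\Theta+3\operatorname{ch}_\sigma M_\ell=15\operatorname{ch}_\sigma\mathcal O(-1,-1)+\operatorname{ch}_\sigma\mathcal O(-2,-2).$$
By (2.2) there are no Exts from $K$ to these two line bundles, and $\operatorname{tr}(K,S)=\operatorname{tr}(K,\Theta)$ by adjunction. ∎

The supertrace of the swap on the tensor square of a graded vector space is the Euler characteristic of that space. So $\operatorname{tr}(M_\ell,M_m)=\chi(P_\ell,P_m)$. Lemma 3.6 and the symmetry (2.1) then give, in turn,
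$$\operatorname{tr}(M_\ell,M_m)=-2,\qquad\operatorname{tr}(M_\ell,S)=\operatorname{tr}(S,M_\ell)=6,\qquad\operatorname{tr}(S,S)=-18.\tag{3.7}$$
The space (2.3) has total dimension 6 and supertrace 6, so $\sigma$ acts on its degree $i$ part by $(-1)^i$. In particular $e_\ell$ is invariant, as promised.

## 4. The proof of Theorem B

### 4.1. Forgetting the involution

By (2.3) and (3.4), the map $\operatorname{Ext}^i(S,S)\to\operatorname{Ext}^i(M_\ell,S)$ induced by $e_\ell$ is bijective for $i\le0$ and injective for $i=1$. Hence $\operatorname{Ext}^i(Q_\ell,S)=0$ for $i\le1$. The triangle defining $Q_m$ and the duality (2.1) therefore give a map
$$\operatorname{Ext}^i(Q_\ell,Q_m)\to\operatorname{Ext}^{i+1}(Q_\ell,M_m)\cong\operatorname{Ext}^{3-i}(M_m,Q_\ell)^\vee\tag{4.1}$$
which is bijective for $i\le0$ and injective for $i=1$. By (2.4), $\operatorname{Ext}^\bullet(M_m,Q_\ell)$ is the cohomology of the cone of the composition map (3.5), whose terms are given by Lemma 3.1.

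Suppose $\ell=m$. The source of (3.5) ends with $\mathbb C$ in degree 4 and the target ends in degree 2, so the cone ends with $\mathbb C$ in degree 3. By (4.1), $\operatorname{Hom}(Q_\ell,Q_\ell)=\mathbb C$ and there are no negative Exts. By (2.1) there are none above degree 4. This proves part (1).

Suppose $\ell\ne m$. The source of (3.5) is now $\mathbb C^2\otimes\mathbb C^2$, in degree 2. It maps to $\operatorname{Ext}^2(P_m,P_m)=\mathbb C$ by the Serre duality pairing, hence surjectively. So the cone has no cohomology in degrees $\ge2$, and (4.1) shows that $\operatorname{Ext}^i(Q_\ell,Q_m)=0$ for $i\le1$. Exchanging $\ell$ with $m$ and applying (2.1) gives the same for $i\ge3$. Only $\operatorname{Ext}^2$ remains.

### 4.2. Counting

For $\ell\neq m$, the dimension of $\operatorname{Ext}^2(Q_\ell,Q_m)$ is therefore $\chi(Q_\ell,Q_m)$, and the trace of $\sigma$ on it is $\operatorname{tr}(Q_\ell,Q_m)$. Both pairings are additive on the triangles (2.4). From (3.4), (2.3), (2.1) and Lemma 3.1,
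$$\chi(Q_\ell,Q_m)=\chi(S,S)-\chi(M_\ell,S)-\chi(S,M_m)+\chi(M_\ell,M_m)=24+2+2+4=32.$$
From (3.7), in the same way,
$$\operatorname{tr}(Q_\ell,Q_m)=-18-6-6-2=-32.$$
An involution of $\mathbb C^{32}$ with trace $-32$ is $-1$. This proves part (2). ∎

**Remark 4.2.** As a check, $\sigma$ acts trivially on the degree 0 and degree 4 parts of (3.4), so $\operatorname{tr}(S,S)=-18$ says that its invariants in $HH^2(\mathcal A)$ form a line. This agrees with [BLT, Lem. 2.4]. The signs found at the end of Section 3.3 agree with [BLT, Lem. 2.5].
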